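\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\wT}{\widetilde{\mathcal T}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\nn}{\mathfrak n}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}

\title{Normal invariant states of quasi-free quantum Markov semigroups on finitely or infinitely many modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
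\maketitle

\begin{abstract}
Girotti and Poletti determined which Gaussian quantum Markov semigroups on finitely many modes have a normal invariant state, and proposed the same problem for non-Gaussian quasi-free semigroups and for infinitely many modes. We solve the two problems together, for every quasi-free semigroup on the Fock space over a separable Hilbert space. The drift may have an unbounded generator and the noise need not have moments. A normal invariant state exists if and only if an explicit functional of the L\'evy--Khintchine characteristics is bounded in time. In that case a Bogoliubov transformation and a displacement turn the semigroup into the tensor product of a free Hamiltonian evolution and a semigroup with weakly stable drift. We find all normal invariant states, and we give necessary and sufficient conditions for decoherence and for the convergence of ergodic means, both of which can fail with infinitely many modes. In finite dimension the criterion reduces to linear algebra and a logarithmic moment, and we prove it for quantum-classical hybrid systems as well.
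\end{abstract}

\section{Introduction}

A quantum Markov semigroup $\TT$ on the bounded operators of a bosonic Fock space $\Gamma(\KK)$ is called quasi-free if it maps Weyl operators to multiples of Weyl operators:
\begin{equation}\label{eq:qf}
\TT_t(W(z))=f_t(z)W(S_tz),\qquad z\in\KK,\ t\ge0,
\end{equation}
with $S_t$ real linear. These semigroups describe linear open systems with additive noise. They are the quantum analogues of Ornstein--Uhlenbeck semigroups with jumps, and they are Gaussian when the functions $f_t$ are.

For Gaussian semigroups and $\KK=\CC^d$, Girotti and Poletti \cite{GP} proved that a normal invariant state exists exactly when the semigroup is, up to a symplectic transformation and a displacement, the tensor product of harmonic oscillators and a semigroup with a stable drift matrix. They left open the case of general quasi-free semigroups and that of infinitely many modes. Here we assume only \eqref{eq:qf} and that $\KK$ is separable.

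\medskip
We first show that $f_t$ always has a L\'evy--Khintchine representation, with a vector $b_t$, a Gaussian part $Q_t$ and a L\'evy measure $\nu_t$ on $\KK$ (Proposition \ref{prop:LK}). The main result, Theorem \ref{thm:main}, says that a normal invariant state exists if and only if
\[
\sup_{t\ge0}\Big\{\nn(Q_t+S_t^\sharp S_t)+\int_\KK(1\wedge\|y\|^2)\,\nu_t(dy)+\|b_t\|^2\Big\}<\infty .
\]
Here $\sharp$ is the real adjoint, and $\nn(\Sigma)/4$ is the mean particle number of the centred Gaussian state with covariance $\Sigma$. The theorem also gives a dichotomy. The probability that the evolved vacuum is found in the vacuum is bounded away from zero if there is a normal invariant state, and tends to zero in Ces\`aro mean otherwise. Finally, it gives the normal form
\[
\Ad\Gamma(e^{ith})\otimes\TT^-_t ,
\]
where $h$ is self-adjoint and the drift of $\TT^-$ tends to zero in the weak operator topology. The change of variables leading to this form is implemented by a unitary on Fock space.

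The normal invariant states are then the products $\omega\otimes\rho_\infty$, where $\omega$ commutes with $\Gamma(e^{ith})$ and $\rho_\infty$ is an explicit mixture of coherent states (Theorem \ref{thm:inv}). A Gaussian semigroup has a normal invariant state if and only if the mean particle number of the evolved vacuum is bounded (Corollary \ref{coro:gauss}).

\medskip
The finite-mode statements do not carry over word for word. Stability of the drift guarantees a normal invariant state for all Gaussian noises only if it is exponential (Proposition \ref{prop:drift}). On the other hand, an invariant state can exist when the drift has neither eigenvectors nor decaying orbits (Example \ref{ex:shift}). Decoherence, which is automatic in \cite{GP}, holds exactly when the \emph{adjoint} of the drift of $\TT^-$ tends to zero strongly (Theorem \ref{thm:long}). For finitely many degrees of freedom, some of which may be classical, Theorem \ref{thm:hybrid} expresses the criterion through the generator.

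\medskip
Apart from \cite{GP}, the closest work is that of Barchielli and Werner \cite{BW}. They obtained the L\'evy--Khintchine form of quasi-free semigroups on a finite-dimensional phase space and treated equilibrium states for stable drift; see \cite{FP} for the stable Gaussian case. For infinitely many modes, invariant states on the CCR algebra were studied in \cite{DVV}, and sufficient conditions for a quasi-free semigroup to have a normal extension were given in \cite{BHLO}. The recent papers \cite{Be,FG,Li,LWW} concern Gaussian semigroups on finitely many modes, apart from examples with a thermal invariant state in \cite{LWW}. We know of no earlier characterization for infinitely many modes, or for jump noise with arbitrary drift. Our condition on $\nu_t$ is the one familiar from classical processes in Hilbert space \cite{CM}.

The proof in \cite{GP} starts from the spectral decomposition of the drift matrix. We start instead from bounds on the generating function of the particle number that do not depend on the number of modes. They yield an invariant covariance which is a compact perturbation of the identity, and this compactness forces the splitting. Other tools are credited where they are used.

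\medskip
Section \ref{sec:prel} sets the notation. Section \ref{sec:LK} contains the particle number bounds and the L\'evy--Khintchine representation, and Section \ref{sec:char} the main theorem. Section \ref{sec:inv} treats the invariant states and the Gaussian case, Section \ref{sec:long} the long-time behavior, and Section \ref{sec:hyb} hybrid systems.

\section{Notation and preliminaries}\label{sec:prel}

\textbf{Fock space.} Let $\KK$ be a separable complex Hilbert space, with inner product antilinear in the first variable. Put
\[
(z,w)=\Re\langle z,w\rangle,\qquad \sigma(z,w)=\Im\langle z,w\rangle=(z,Jw),\qquad Jw=-iw .
\]
Operators on $\KK$ are real linear unless stated otherwise. Their adjoints $X^\sharp$, traces, determinants and order refer to $(\cdot,\cdot)$. We fix a complex orthonormal basis $(u_j)$ and let $P_n$ be the projection onto $\KK_n=\operatorname{span}_\CC\{u_1,\dots,u_n\}$. If $\dim\KK<\infty$, a limit in $n$ means $n=\dim\KK$.

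On $\hh=\Gamma(\KK)$ we have the vacuum $\Omega$, the number operator $N$ and the Weyl operators, with
\[
W(z)W(w)=e^{-i\sigma(z,w)}W(z+w),\qquad\langle\Omega,W(z)\Omega\rangle=e^{-\|z\|^2/2}.
\]
For a unitary $u$ on $\KK$, the automorphism $\Ad\Gamma(u)=\Gamma(u)\cdot\Gamma(u)^*$ maps $W(z)$ to $W(uz)$. Normal states are identified with density operators. The span of the Weyl operators is weak$^*$ dense in $B(\hh)$, so a trace class operator $\rho\in L^1(\hh)$ is determined by $\hat\rho(z)=\tr(\rho W(z))$.

\medskip\noindent
\textbf{Coherent states.} For $y\in\KK$ let $D(y)=W(Jy/2)$ and $\alpha_y\rho=D(y)\rho D(y)^*$, so that $\widehat{\alpha_y\rho}(z)=e^{i(y,z)}\hat\rho(z)$. The vectors $D(y)\Omega$ are total in $\hh$, and the coherent states $\ve_y=\alpha_y|\Omega\rangle\langle\Omega|$ are total in $L^1(\hh)$. For a Borel probability measure $\mu$ on $\KK$ we write $\hat\mu(z)=\int e^{i(y,z)}\mu(dy)$ and $\mu*\rho=\int\alpha_y\rho\,\mu(dy)$. The characteristic function of $\mu*\rho$ is $\hat\mu\hat\rho$.

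\begin{lemma}\label{lem:weak}
For $\rho\in L^1(\hh)$ let $F_\rho(z)=e^{\|z\|^2/2}\hat\rho(z)$. If $z_t,w_t$ are bounded and $w_t\to0$ weakly, then $F_\rho(z_t+w_t)-F_\rho(z_t)\to0$.
\end{lemma}
\begin{proof}
This is clear for $F_{\ve_y}(z)=e^{i(y,z)}$. It extends to all $\rho$ by linearity, density and the bound $|F_\rho(z)|\le e^{\|z\|^2/2}\|\rho\|_1$.
\end{proof}

\noindent
\textbf{Covariances and symplectic transformations.} A \emph{covariance} is a bounded symmetric operator $\Sigma$ such that the kernel $(z,\Sigma w)+i\sigma(z,w)$ is positive definite (always meant in the wide sense). Then $\sigma(z,w)^2\le(z,\Sigma z)(w,\Sigma w)$, so $\Sigma\ge\|\Sigma\|^{-1}$ and $\Sigma\ge J^\sharp\Sigma^{-1}J$. Define
\[
\nn(\Sigma)=\sum_j\big[(u_j,\Sigma u_j)+(iu_j,\Sigma iu_j)-2\big]=\tfrac12\tr(\Sigma+J^\sharp\Sigma J-2)\in[0,\infty].
\]
The terms are nonnegative and the sum is independent of the basis. In particular $\|\Sigma\|\le2+\nn(\Sigma)$.

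A bounded invertible $M$ is symplectic if $M^\sharp JM=J$. If in addition $M^\sharp M-1$ is Hilbert--Schmidt, Shale's theorem \cite{Sh} gives a unitary $U_M$ with $U_MW(z)U_M^*=W(Mz)$, and we call $M$ \emph{implementable}. The next lemma is known \cite{BJS}; we include the short proof.

\begin{lemma}\label{lem:will}
Let $\Sigma$ be a covariance with $\nn(\Sigma)<\infty$. Then $\Sigma=M(1+R)M$, where $M$ is positive, symplectic and implementable, and $R\ge0$ is complex linear and of trace class. Consequently $\Sigma-1$ is Hilbert--Schmidt, and for every $m\in\KK$ there is a normal state with characteristic function $e^{i(m,z)-(z,\Sigma z)/2}$.
\end{lemma}
\begin{proof}
For the inner product $(z,\Sigma w)$, the operator $A=\Sigma^{-1}J$ is an invertible skew-adjoint contraction. Let $|A|=(-A^2)^{1/2}$ and $Y=\Sigma|A|$. Then $Y$ is symmetric and invertible, and $0\le Y\le\Sigma$. The operator $Y^{-1}J=|A|^{-1}A$ has square $-1$, which means that $J^\sharp YJ=Y^{-1}$. Hence $M=Y^{1/2}$ satisfies $J^\sharp MJ=M^{-1}$. So $M$ is symplectic, and $Y$ is a covariance because $(z,Yw)+i\sigma(z,w)=\langle Mz,Mw\rangle$.

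Since $\tr(M-M^{-1})^2=2\nn(Y)\le2\nn(\Sigma)$, the operator $M^2-1$ is Hilbert--Schmidt. Also $\Sigma-Y\ge0$ has trace $\nn(\Sigma)-\nn(Y)$, so $R=M^{-1}(\Sigma-Y)M^{-1}$ is positive and of trace class. It is complex linear because $1+R=M|A|^{-1}M^{-1}$ commutes with $M|A|^{-1}AM^{-1}=M^{-1}JM^{-1}=J$. The required state is $\alpha_m(U_M^*(\gamma*\ve_0)U_M)$, where $\gamma$ is the centred Gaussian measure with covariance $R$.
\end{proof}

\noindent
\textbf{Infinitely divisible measures.} A L\'evy measure is a Borel measure $\nu$ on $\KK\setminus\{0\}$ with $\ell(\nu):=\int(1\wedge\|y\|^2)\,\nu(dy)<\infty$. For $b\in\KK$ and bounded $Q\ge0$ put
\[
\Lambda_{b,Q,\nu}(z)=-i(b,z)+\tfrac12(z,Qz)-\int\big(e^{i(y,z)}-1-i(y,z)1_{\{\|y\|\le1\}}\big)\nu(dy).
\]
Then $r^{-2}\Lambda_{b,Q,\nu}(rz)\to(z,Qz)/2$ as $r\to\infty$. We use two classical theorems \cite[Chapter VI]{Pa}. The infinitely divisible probability measures on $\KK$ are those with $\hat\mu=\exp(-\Lambda_{b,Q,\nu})$ and $Q$ of trace class, and the triplet $(b,Q,\nu)$ is unique. A normalized positive definite function is the Fourier transform of a probability measure if and only if it is continuous at $0$ in the Sazonov topology, whose basic neighborhoods are $\{z:(z,Xz)<1\}$ with $X\ge0$ of trace class.

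\medskip\noindent
\textbf{Quasi-free semigroups.} A quantum Markov semigroup is a weak$^*$ continuous semigroup $\TT$ of normal unital completely positive maps on $B(\hh)$. Its predual $\TT_*$ is strongly continuous. From now on $\TT$ is \emph{quasi-free}: there are real linear maps $S_t:\KK\to\KK$, called the drift, and functions $f_t$ satisfying \eqref{eq:qf}. Thus
\begin{equation}\label{eq:pre}
\widehat{\TT_{t*}\rho}(z)=f_t(z)\hat\rho(S_tz).
\end{equation}
A semigroup is \emph{equivalent} to $\TT$ if it has the form $U\TT_t(U^*\cdot U)U^*$ with $U=D(c)^*U_M$. Conjugation by $U_M$ replaces $(S_t,f_t)$ by $(MS_tM^{-1},f_t\circ M^{-1})$. Conjugation by $D(c)^*$ keeps $S_t$ and multiplies $f_t(z)$ by $e^{-i(c,z-S_tz)}$.

\section{Particle number and L\'evy--Khintchine representation}\label{sec:LK}

We begin with two estimates whose constants do not depend on the number of modes.

\begin{lemma}\label{lem:number}
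Let $\rho$ be a normal state with $\hat\rho(z)=e^{-(z,\Sigma z)/2}g(z)$, where $\Sigma$ is a covariance and $g$ is continuous and positive definite. Then $\nn(\Sigma)<\infty$, and $g=\hat\mu$ for a probability measure $\mu$ on $\KK$. Moreover, for $0<s<1$ and $\theta=(1+s)/(1-s)$,
\begin{align}
\tr(\rho s^N)&\le\Big(1+\frac{\theta\,\nn(\Sigma)}{(1+\theta)^2}\Big)^{-1/2}\int\exp\Big(-\frac{\|y\|^2}{2(\theta+\|\Sigma\|)}\Big)\mu(dy),\label{eq:up}\\
\langle\Omega,\rho\Omega\rangle&\ge e^{-\nn(\Sigma)/4}\int e^{-\|y\|^2/2}\mu(dy).\label{eq:low}
\end{align}
\end{lemma}
\begin{proof}
Use the basis $(u_j)$ to embed $\KK$ in the space of all coordinate sequences. By the theorems of Bochner and Kolmogorov, this larger space carries a probability measure $\mu$ whose marginal $\mu_n$ on $\KK_n$ has Fourier transform $g|_{\KK_n}$.

Let $N_n$ be the number operator of the first $n$ modes. For $0\le s<1$,
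\[
s^{N_n}=\Big(\frac{1+\theta}{2\pi}\Big)^n\int_{\KK_n}e^{-\theta\|z\|^2/2}W(z)\,dz,
\]
since both sides have expectation $e^{-(1-s)\|P_ny\|^2/4}$ in $\ve_y$. If $X$ is the compression of $\Sigma$ to $\KK_n$, Gaussian integration gives
\begin{equation}\label{eq:exact}
\tr(\rho s^{N_n})=\det\Big(\frac{X+\theta}{1+\theta}\Big)^{-1/2}\int e^{-(y,(X+\theta)^{-1}y)/2}\mu_n(dy).
\end{equation}
Let $\lambda_1\ge\dots\ge\lambda_{2n}$ be the eigenvalues of $X$ and put $\lambda_j'=\lambda_{2n+1-j}$. As $X$ is a covariance on $\KK_n$, we have $X\ge J^\sharp X^{-1}J$. By the min-max principle $\lambda_j\lambda_j'\ge1$, and so $\lambda_j+\lambda_j'\ge2$. Therefore
\[
\det\Big(\frac{X+\theta}{1+\theta}\Big)\ge\prod_{j=1}^n\Big(1+\frac{\theta(\lambda_j+\lambda_j'-2)}{(1+\theta)^2}\Big)\ge1+\frac{\theta\tr(X-1)}{(1+\theta)^2}.
\]
As $n$ grows, $\tr(X-1)\uparrow\nn(\Sigma)$ and $s^{N_n}\downarrow s^N$. This proves \eqref{eq:up}, with $\|y\|=\infty$ outside $\KK$. The left side of \eqref{eq:up} is positive, so $\nn(\Sigma)<\infty$. It tends to $1$ as $s\uparrow1$, so $\mu(\KK)=1$, and $g=\hat\mu$ by continuity.

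For \eqref{eq:low}, take $s=0$ and $\theta=1$ in \eqref{eq:exact}. Use $(X+1)^{-1}\le1$ and $\det((X+1)/2)\le e^{\tr(X-1)/2}$, and pass to the limit in $n$.
\end{proof}

The second estimate is a concentration inequality, proved by Esseen's method \cite{Es}.

\begin{lemma}\label{lem:conc}
If $\mu$ is infinitely divisible with L\'evy measure $\nu\neq0$, then for $a\in\KK$ and $0<c\le1$,
\[
\int e^{-c^2\|y+a\|^2/2}\mu(dy)\le\frac{4}{c\sqrt{\ell(\nu)}}.
\]
\end{lemma}
\begin{proof}
Let $\xi$ be a standard Gaussian vector in $\KK_n$. Replacing $y+a$ by $P_n(y+a)$, we see that the integral is at most
\[
\mathbb E|\hat\mu(c\xi)|\le\mathbb E\exp\Big(-\int\big(1-\cos(c(\xi,y))\big)\nu(dy)\Big).
\]
Put $r(y)=c\|P_ny\|$ and $m=\int(1\wedge r^2)\,d\nu$, which is positive for large $n$. Apply Jensen's inequality to the probability measure $m^{-1}(1\wedge r^2)\nu$. The last expression is then at most
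\[
\sup_{r>0}\ \mathbb E\exp\Big(-\frac{m(1-\cos r\eta)}{1\wedge r^2}\Big),
\]
where $\eta$ is a standard real Gaussian variable. The density of $r\eta$ modulo $2\pi$ is at most $\frac1{2\pi}+\frac1{r\sqrt{2\pi}}\le\frac1{1\wedge r}$, and $1-\cos u\ge2u^2/\pi^2$ on $[-\pi,\pi]$. So the supremum is at most $\sqrt{\pi^3/(2m)}\le4/\sqrt m$. Finally, $\lim_nm\ge c^2\ell(\nu)$.
\end{proof}

We can now describe $f_t$. In finite dimension the next result is contained in \cite[Theorem 1]{BW}, from which we borrow the reflection and scaling arguments. The passage to logarithms follows the limit theorems for kernels in \cite{PS}; see \cite{SS} for a classical analogue. Put $\Delta_t(z,w)=\sigma(z,w)-\sigma(S_tz,S_tw)$.

\begin{prop}\label{prop:LK}
The drift $(S_t)$ is a strongly continuous semigroup of bounded operators. There are unique vectors $b_t$, bounded operators $Q_t\ge0$ and L\'evy measures $\nu_t$ such that $f_t=e^{-\psi_t}$ with $\psi_t=\Lambda_{b_t,Q_t,\nu_t}$. The function $\psi_t(z)$ is jointly continuous, and:
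\begin{enumerate}
\item the kernel $(z,Q_tw)+i\Delta_t(z,w)$ is positive definite;
\item $\Sigma_t:=Q_t+S_t^\sharp S_t$ is a covariance with $\nn(\Sigma_t)<\infty$;
\item $\psi_{t+s}=\psi_t+\psi_s\circ S_t$, $\ Q_{t+s}=Q_t+S_t^\sharp Q_sS_t$ and $\nu_{t+s}=\nu_t+S_t^\sharp\nu_s$, where $S_t^\sharp\nu_s$ is the image measure restricted to $\KK\setminus\{0\}$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Continuity.} Clearly $|f_t|\le1$. The function
\begin{equation}\label{eq:vac}
\widehat{\TT_{t*}\ve_0}(z)=f_t(z)e^{-\|S_tz\|^2/2}
\end{equation}
is jointly continuous and equals $1$ at $z=0$. Hence $S_t$ is bounded and $f_t\ne0$ near $0$. Weyl operators are linearly independent, so the semigroup law gives $S_{t+s}=S_sS_t$ and then $f_{t+s}(z)=f_t(z)f_s(S_tz)$. As $t\downarrow0$,
\[
|f_t(z)|e^{-\|S_tz-z\|^2/2}=|\langle W(z)\Omega,\TT_t(W(z))\Omega\rangle|\to1 .
\]
So $S$ is strongly continuous, and $f$ is jointly continuous by \eqref{eq:vac}. In the product $f_t(z)=\prod_{k=0}^{n-1}f_{t/n}(S_{kt/n}z)$ all factors are close to $1$ for large $n$, so $f$ has no zeros. Thus $f=e^{-\psi}$ for a unique continuous $\psi$ on $[0,\infty)\times\KK$ with $\psi_0=0$. Uniqueness of continuous logarithms gives $\psi_t(0)=0$, $\psi_t(-z)=\overline{\psi_t(z)}$ and $\psi_{t+s}=\psi_t+\psi_s\circ S_t$.

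\textbf{Positivity.} By complete positivity, the scalar kernel
\begin{equation}\label{eq:K}
K_t(z,w):=W(S_tz)\,\TT_t(W(z)^*W(w))\,W(S_tw)^*=e^{i\Delta_t(z,w)}f_t(w-z)
\end{equation}
is positive definite. So is its Schur complement at $0$, which is $K_t(z,w)-\overline{f_t(z)}f_t(w)$. Dividing by $\overline{f_t(z)}f_t(w)$ shows that $e^{L_t}-1$ is positive definite, where
\[
L_t(z,w)=\overline{\psi_t(z)}+\psi_t(w)-\psi_t(w-z)+i\Delta_t(z,w).
\]
Write $L_t=\sum_{k=0}^{n-1}l_k$ with $l_k(z,w)=L_{t/n}(S_{kt/n}z,S_{kt/n}w)$. The kernels $r_k=e^{l_k}-1$ are positive definite, and $\sum_kr_k(z,z)\le\prod_k(1+r_k(z,z))=e^{L_t(z,z)}$. For fixed $z,w$ we have $\max_k|l_k(z,w)|\to0$ as $n\to\infty$. Hence, for large $n$,
\[
\Big|L_t(z,w)-\sum_kr_k(z,w)\Big|\le\sum_k|r_k(z,w)|^2\le e^{L_t(z,z)}\max_kr_k(w,w)\longrightarrow0 .
\]
So $L_t$ is positive definite. Averaging $L_t(z,w)$ with the positive definite kernel $L_t(-w,-z)$ cancels $\Delta_t$. Therefore $\psi_t$ is a negative definite function.

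\textbf{Representation.} Apply the L\'evy--Khintchine formula on each finite-dimensional real subspace. It shows that $q(z)=\lim_{r\to\infty}2r^{-2}\psi_t(rz)$ is a quadratic form with $0\le q\le2\Re\psi_t$, and that $\phi=\psi_t-q/2$ is negative definite. Since $q$ is bounded near $0$, we have $q(z)=(z,Q_tz)$ with $Q_t$ bounded. The kernel in item 1 is $\lim_{r\to\infty}r^{-2}L_t(rz,rw)$, so it is positive definite. Adding $\langle S_tz,S_tw\rangle$ shows that $\Sigma_t$ is a covariance.

By \eqref{eq:vac}, Lemma \ref{lem:number} applies to $\TT_{t*}\ve_0$ with $\Sigma=\Sigma_t$ and $g=e^{-\phi}$. It gives item 2 and a probability measure $\mu_t$ with $\hat\mu_t=e^{-\phi}$. On a convex neighborhood of $0$ where $|1-\hat\mu_t|<1$, the function $-\phi$ is the principal logarithm of $\hat\mu_t$. So the positive definite functions $e^{-\phi/k}$ are Sazonov continuous at $0$, and $\mu_t$ is infinitely divisible. Its Gaussian part vanishes because $r^{-2}\phi(rz)\to0$. Thus $\phi=\Lambda_{b_t,0,\nu_t}$. Uniqueness and item 3 follow from the formula for $q$ and the uniqueness of triplets.
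\end{proof}

We keep the notation $\mu_t$ for the measure with triplet $(b_t,0,\nu_t)$, and we set
\[
E_t=\nn(\Sigma_t)+\ell(\nu_t)+\|b_t\|^2,\qquad p_t=\langle\Omega,\TT_{t*}(\ve_0)\Omega\rangle .
\]
By \eqref{eq:pre}, we also have $\TT_{t*}\alpha_y=\alpha_{S_t^\sharp y}\TT_{t*}$.

\section{Characterization of the semigroups with a normal invariant state}\label{sec:char}

We derive necessary conditions in three lemmas and then show that they are sufficient. The hypothesis of the lemmas is
\begin{equation}\tag{H}\label{H}
\TT\text{ has a normal invariant state.}
\end{equation}
It passes to equivalent semigroups.

\begin{lemma}\label{lem:bound}
If \eqref{H} holds, then $\sup_tE_t<\infty$ and $\sup_t\|S_t\|<\infty$.
\end{lemma}
\begin{proof}
Let $\rho$ be invariant and put $x_t=\TT_t(2^{-N})$, so that $0\le x_t\le1$. The state $\TT_{t*}\ve_v$ has characteristic function $e^{-(z,\Sigma_tz)/2}\hat\mu_t(z)e^{i(S_t^\sharp v,z)}$. By \eqref{eq:up} with $\theta=3$, for every $v\in\KK$,
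\[
\tr(\ve_vx_t)\le\kappa_t:=\Big(1+\frac{3\nn(\Sigma_t)}{16}\Big)^{-1/2}\sup_{a\in\KK}\int\exp\Big(-\frac{\|y+a\|^2}{2(5+\nn(\Sigma_t))}\Big)\mu_t(dy).
\]
Suppose that $\kappa_{t_k}\to0$ along a sequence. Then $x_{t_k}^{1/2}D(v)\Omega\to0$ for all $v$, so $x_{t_k}\to0$ strongly. This contradicts $\tr(\rho x_t)=\tr(\rho\,2^{-N})>0$. Hence $\inf_t\kappa_t>0$. The first factor of $\kappa_t$ shows that $\nn(\Sigma_t)$ is bounded, and Lemma \ref{lem:conc} then shows that $\ell(\nu_t)$ is bounded. Also $\|S_t\|^2\le\|\Sigma_t\|\le2+\nn(\Sigma_t)$.

Choose $0<\delta\le1$ such that $\Re\hat\rho(S_tz)>0$ for all $t\ge0$ and $\|z\|\le\delta$. On this ball, invariance and continuity give
\begin{equation}\label{eq:log}
\psi_t(z)=\Log\hat\rho(S_tz)-\Log\hat\rho(z),
\end{equation}
so $|\Im\psi_t(z)|\le\pi$. The imaginary part of the integral term of $\psi_t(z)$ is at most $\ell(\nu_t)$ in absolute value. Therefore $\delta\|b_t\|\le\pi+\ell(\nu_t)$.
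\end{proof}

\begin{lemma}\label{lem:split}
Assume \eqref{H}. After passing to an equivalent semigroup, the following hold.
\begin{enumerate}
\item There is a complex linear trace class $R\ge0$ such that $\Sigma=1+R$ satisfies
\begin{equation}\label{eq:lyap}
\Sigma=Q_t+S_t^\sharp\Sigma S_t,\qquad t\ge0 .
\end{equation}
\item $\KK$ is the orthogonal sum of two closed complex subspaces $\KK_0$ and $\KK_-$, both invariant under $R$ and all $S_t$.
\item On $\KK_0$ we have $Q_t=0$ and $S_t=e^{ith}$ with $h$ self-adjoint. On $\KK_-$ we have $S_t\to0$ weakly as $t\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{An invariant covariance.} By Lemma \ref{lem:bound}, the means $T^{-1}\int_0^T\Sigma_s\,ds$ have a weak operator limit point $\Sigma$ as $T\to\infty$. It is a covariance, and considering partial sums gives $\nn(\Sigma)\le\sup_s\nn(\Sigma_s)$. Averaging the identity $\Sigma_{t+s}=Q_t+S_t^\sharp\Sigma_sS_t$ over $s$ gives \eqref{eq:lyap}. Write $\Sigma=M(1+R)M$ as in Lemma \ref{lem:will}. Conjugation by $U_M$ replaces $S_t$ by $MS_tM^{-1}$ and $Q_t$ by $M^{-1}Q_tM^{-1}$. So we may assume that $\Sigma=1+R$.

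\textbf{The unitary part.} Put $[z,w]=(z,\Sigma w)$ and $|z|^2=[z,z]$. In this proof, $*$ is the adjoint for this inner product. By \eqref{eq:lyap}, $S$ is a contraction semigroup for $|\cdot|$. We use the decomposition of Sz.-Nagy, Foia\c s and Foguel \cite{SF,Fo}. The closed real subspace
\[
\KK_0=\{z:|S_tz|=|z|=|S_t^*z|\text{ for all }t\}=\bigcap_{t\ge0}\ker(1-S_t^*S_t)\cap\ker(1-S_tS_t^*)
\]
is invariant under $S$ and $S^*$, and on it $S$ extends to an orthogonal group $(O_t)_{t\in\RR}$. Let $\KK_-$ be its orthogonal complement for $[\cdot,\cdot]$. For any $z$ and any $r\ge0$, as $t\to\infty$,
\[
|(1-S_r^*S_r)S_tz|^2\le|S_tz|^2-|S_{t+r}z|^2\to0,
\]
and hence also $(1-S_rS_r^*)S_{t+r}z=S_r(1-S_r^*S_r)S_tz\to0$. So the weak limit points of $S_tz$ lie in $\KK_0$. If $z\in\KK_-$ they lie in $\KK_-$ too, and therefore $S_tz\to0$ weakly.

\textbf{The subspaces are complex.} Let $A=\Sigma^{-1}J$. Then $\sigma(w,z)=[w,Az]$, $A^*=-A$ and $-A^2=\Sigma^{-2}$. Fix $z\in\KK_0$. By \eqref{eq:lyap}, $(z,Q_tz)=0$. Item 1 of Proposition \ref{prop:LK} now gives $Q_tz=0$ and $\Delta_t(w,z)=0$ for all $w$. The last identity reads
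\begin{equation}\label{eq:A}
Az=S_t^*AS_tz,\qquad z\in\KK_0,\ t\ge0 .
\end{equation}
Applied along the orbit of $z$, it shows that the bounded function
\[
\varphi(t)=|AO_tz|^2=|z|^2-[O_tz,(1-\Sigma^{-2})O_tz]
\]
is nondecreasing on $\RR$.

Since $1-\Sigma^{-2}$ is compact and self-adjoint, $\varphi$ is a uniform limit of linear combinations of $1$ and of functions $[v,O_tz]^2$. By Stone's theorem, each of these is the Fourier transform of a finite measure. Its Ces\`aro means at $+\infty$ and $-\infty$ therefore agree, both being the mass at $0$. So the two means of $\varphi$ agree. Being monotone, $\varphi$ is constant.

It follows from \eqref{eq:A} that $S_t^*$ preserves the norm of $v=AS_tz$. Hence $S_tS_t^*v=v$, that is, $S_tAz=AO_tz$. Equation \eqref{eq:A} also gives $S_t^*Az=AO_{-t}z$. Both vectors have norm $|Az|$, so $Az\in\KK_0$.

Thus $A$ preserves $\KK_0$ and commutes with $S_t$ there. Being skew-adjoint, it also preserves $\KK_-$. The same is then true of $\Sigma=(-A^2)^{-1/2}$ and of $J=\Sigma A$. So the two subspaces are complex, and they are orthogonal for the original inner product. On $\KK_0$ the group $O_t$ commutes with $J$ and $\Sigma$, so it is unitary, and $O_t=e^{ith}$.
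\end{proof}

\begin{lemma}\label{lem:factor}
In the setting of Lemma \ref{lem:split}, every $\nu_t$ is carried by $\KK_-$. After a further conjugation by a Weyl operator, $b_t\in\KK_-$ for all $t$, and $b_t$ converges weakly as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projection onto $\KK_0$. Since $\|PS_t^\sharp y\|=\|Py\|$, the function $t\mapsto\int(1\wedge\|Py\|^2)\,\nu_t(dy)$ is additive. It is bounded by Lemma \ref{lem:bound}, so it vanishes. This is the first claim.

It follows that $\psi_t(z)=-i(b_t,z)$ on $\KK_0$. So $c_t=Pb_t$ is bounded and weakly continuous, and $c_{t+s}=c_t+S_t^\sharp c_s$. A weak limit point $c$ of $T^{-1}\int_0^Tc_s\,ds$ satisfies $c=c_t+S_t^\sharp c$. Conjugation by $D(c)^*$ replaces $b_t$ by $b_t-c_t\in\KK_-$ and does not change $S_t$, $Q_t$ or $\nu_t$.

Now let $\rho$ be invariant and $z\in\KK_-$. Then $\hat\rho(z)=f_t(z)e^{-\|S_tz\|^2/2}F_\rho(S_tz)$, and $F_\rho(S_tz)\to1$ by Lemma \ref{lem:weak}. Hence
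\[
\exp(-\Lambda_{b_t,\Sigma_t,\nu_t}(z))=f_t(z)e^{-\|S_tz\|^2/2}\longrightarrow\hat\rho(z).
\]
By \eqref{eq:lyap} and the compactness of $R$,
\begin{equation}\label{eq:siglim}
(z,\Sigma_tz)=(z,\Sigma z)-(S_tz,RS_tz)\longrightarrow(z,(1+R)z),\qquad z\in\KK_- .
\end{equation}
The measures $\nu_t$ increase to a L\'evy measure, so the integral term converges as well. Therefore $e^{i(b_t,z)}$ converges for every $z\in\KK_-$. This forces all weak limit points of the bounded family $b_t$ to coincide.
\end{proof}

\begin{theo}\label{thm:main}
Let $\TT$ be a quasi-free quantum Markov semigroup on $B(\Gamma(\KK))$, with $\KK$ separable. The following are equivalent.
\begin{enumerate}
\item $\TT$ has a normal invariant state.
\item $\sup_{t\ge0}\big\{\nn(Q_t+S_t^\sharp S_t)+\ell(\nu_t)+\|b_t\|^2\big\}<\infty$.
\item $\inf_{t\ge0}p_t>0$.
\item $\limsup_{T\to\infty}T^{-1}\int_0^Tp_t\,dt>0$.
\item There is an orthogonal decomposition $\KK=\KK_0\oplus\KK_-$ into complex subspaces, possibly trivial, such that $\TT$ is equivalent to
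\[
\wT_t=\Ad\Gamma(e^{ith})\otimes\TT^-_t\quad\text{on }B(\Gamma(\KK_0))\,\overline\otimes\,B(\Gamma(\KK_-)).
\]
Here $h$ is self-adjoint, and $\TT^-$ is a quasi-free semigroup whose characteristics satisfy, as $t\to\infty$:
\begin{itemize}
\item $S_t^-\to0$ and $\Sigma_t^-\to1+R_\infty$ in the weak operator topology, with $R_\infty\ge0$ complex linear and of trace class;
\item $b_t^-\to b_\infty$ weakly, for some $b_\infty\in\KK_-$;
\item $\nu_t^-$ increases to a L\'evy measure $\nu_\infty$.
\end{itemize}
\end{enumerate}
\end{theo}
\begin{proof}
\textbf{1 implies 2.} This is Lemma \ref{lem:bound}.

\textbf{2 implies 3.} The measure $\mu_t$ is the law of $b_t+\xi+\eta$ with $\xi,\eta$ independent. Here $\xi$ is centred, with $\mathbb E\|\xi\|^2=\int_{\|y\|\le1}\|y\|^2\nu_t(dy)$, and $\eta$ is compound Poisson, with $\mathbb P(\eta=0)\ge e^{-\nu_t(\|y\|>1)}$. By Jensen's inequality,
\[
\int e^{-\|y\|^2/2}\mu_t(dy)\ge e^{-\ell(\nu_t)-\|b_t\|^2/2}.
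\]
So \eqref{eq:low} gives $p_t\ge e^{-E_t}$.

\textbf{3 implies 4.} This is immediate.

\textbf{4 implies 1.} We use the standard averaging argument; compare \cite{FR}. Let $\rho_T=T^{-1}\int_0^T\TT_{t*}\ve_0\,dt$. Along some sequence $T_k\to\infty$, these states converge on compact operators to a positive $\rho\in L^1(\hh)$ with $\langle\Omega,\rho\Omega\rangle>0$. Let $x\ge0$ be compact. Since $\TT_s(x)$ is an increasing limit of positive finite rank operators, and $\|\TT_{s*}\rho_T-\rho_T\|_1\le2s/T$, we get
\[
\tr(\rho\TT_s(x))\le\liminf_k\tr(\rho_{T_k}\TT_s(x))=\tr(\rho x).
\]
Thus $\TT_{s*}\rho\le\rho$. The traces are equal, so $\rho/\tr\rho$ is an invariant state.

\textbf{1 implies 5.} By Lemmas \ref{lem:split} and \ref{lem:factor}, an equivalent semigroup satisfies
\[
\wT_t(W(z_0)\otimes W(z_-))=W(e^{ith}z_0)\otimes f_t(z_-)W(S_tz_-),\qquad z_0\in\KK_0,\ z_-\in\KK_- .
\]
By normality it restricts to a quasi-free semigroup $\TT^-$ on $1\otimes B(\Gamma(\KK_-))$ and factorizes as stated. The limits are given by the same lemmas, by \eqref{eq:siglim} and by Lemma \ref{lem:bound}.

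\textbf{5 implies 1.} Let $\mu_\infty$ be the infinitely divisible measure on $\KK_-$ with triplet $(b_\infty,R_\infty,\nu_\infty)$. Define a normal state on $B(\Gamma(\KK_-))$ by
\begin{equation}\label{eq:rhoinf}
\rho_\infty=\int_{\KK_-}\ve_y\,\mu_\infty(dy).
\end{equation}
The assumed limits give
\begin{equation}\label{eq:limit}
\hat\rho_\infty(z)=\lim_{t\to\infty}f_t^-(z)e^{-\|S_t^-z\|^2/2},\qquad z\in\KK_- .
\end{equation}
Since $f^-_{s+t}(z)=f^-_s(z)f^-_t(S^-_sz)$, it follows that $f_s^-(z)\hat\rho_\infty(S_s^-z)=\hat\rho_\infty(z)$. So $\rho_\infty$ is invariant for $\TT^-$, and $\ve_0\otimes\rho_\infty$ is invariant for $\wT$.
\end{proof}

\section{Invariant states and the Gaussian case}\label{sec:inv}

Under \eqref{H} we use the notation of item 5 of Theorem \ref{thm:main} and of \eqref{eq:rhoinf}. Statements about $\wT$ transfer to $\TT$ by unitary conjugation.

\begin{theo}\label{thm:inv}
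Assume \eqref{H}. The normal invariant states of $\wT$ are exactly the states $\omega\otimes\rho_\infty$ with $\omega$ commuting with all $\Gamma(e^{ith})$. There is only one if and only if $h$ has no eigenvalues.
\end{theo}
\begin{proof}
These states are invariant. Conversely, let $\rho$ be invariant. Its first marginal $\omega$ commutes with $\Gamma(e^{ith})$, so $F_\rho(e^{ith}z_0)=F_\omega(z_0)$ for $z_0\in\KK_0$. For $z_-\in\KK_-$, invariance gives
\[
\hat\rho(z_0+z_-)=f_t^-(z_-)e^{-\|S_t^-z_-\|^2/2}\,e^{-\|z_0\|^2/2}F_\rho(e^{ith}z_0+S_t^-z_-).
\]
By Lemma \ref{lem:weak} and \eqref{eq:limit}, the right side tends to $\hat\rho_\infty(z_-)\hat\omega(z_0)$. Thus $\rho=\omega\otimes\rho_\infty$.

An eigenvector of $h$ gives an invariant one-particle state $\omega\ne\ve_0$. If $h$ has no eigenvalues, then by Wiener's theorem $e^{ith}z_0\to0$ weakly along a sequence of times. Lemma \ref{lem:weak} gives $F_\omega(z_0)=1$, so $\omega=\ve_0$.
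\end{proof}

We call $\TT$ \emph{Gaussian} if $\nu_t=0$ for all $t$. Let $Z$ be the generator of $S$. The usual Gaussian semigroups are specified by a bounded diffusion operator $C$ and a vector $\zeta$, through
\begin{equation}\label{eq:inf}
Q_t=\int_0^tS_s^\sharp CS_s\,ds,\qquad b_t=\int_0^tS_s^\sharp\zeta\,ds .
\end{equation}

\begin{coro}\label{coro:gauss}
For a Gaussian semigroup the following are equivalent:
\begin{enumerate}
\item there is a normal invariant state;
\item there is a normal Gaussian invariant state;
\item $\sup_t\tr(N\,\TT_{t*}\ve_0)<\infty$.
\end{enumerate}
Under \eqref{eq:inf}, they hold if and only if $\zeta\in\ran Z^\sharp$ and some covariance $\Sigma$ with $\nn(\Sigma)<\infty$ satisfies
\[
(Zz,\Sigma w)+(z,\Sigma Zw)+(z,Cw)=0,\qquad z,w\in\operatorname{dom}Z .
\]
\end{coro}
\begin{proof}
The state $\TT_{t*}\ve_0$ is Gaussian with mean $b_t$ and covariance $\Sigma_t$, so its mean particle number is $E_t/4$. Under \eqref{H}, the state $\ve_0\otimes\rho_\infty$ is Gaussian, and equivalence preserves Gaussian states. So the three conditions are equivalent by Theorem \ref{thm:main}.

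By Lemmas \ref{lem:will} and \ref{lem:number}, a normal Gaussian state with mean $m$ and covariance $\Sigma$ exists if and only if $\nn(\Sigma)<\infty$. It is invariant if and only if \eqref{eq:lyap} holds and $m=b_t+S_t^\sharp m$ for all $t$. Under \eqref{eq:inf}, these are the integrated forms of the displayed equation and of $Z^\sharp m=-\zeta$.
\end{proof}

With finitely many modes, a stable drift gives an invariant state whatever the Gaussian noise. The next result identifies all drifts with this property. Together with Theorem \ref{thm:main}, it recovers the characterization of \cite{GP} when $\dim\KK<\infty$.

\begin{prop}\label{prop:drift}
Let $S$ be the drift of a Gaussian semigroup. All Gaussian semigroups with drift $S$ have a normal invariant state if and only if $\|S_\tau\|<1$ for some $\tau>0$.
\end{prop}
\begin{proof}
Suppose that $q=\|S_\tau\|<1$. The maps $\Phi_t(X)=Q_t+S_t^\sharp XS_t$ form a semigroup and preserve covariances. We have $\Sigma_{k\tau}=\Phi_\tau^k(1)$, and
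\[
\Phi_\tau(X)-1=(\Sigma_\tau-1)+S_\tau^\sharp(X-1)S_\tau .
\]
By Lemma \ref{lem:will}, the Hilbert--Schmidt norms $\|\Sigma_{k\tau}-1\|_2$ are therefore bounded by a constant $c$.

Write $X=\Sigma_{k\tau}$ as $1+L+G$, with $G=(X-J^\sharp XJ)/2$. Then $L\ge0$, $\tr L=\nn(X)$ and $\|G\|_2\le c$. The positive operator $Y=(1+G^2)^{1/2}-G$ satisfies $J^\sharp YJ=Y^{-1}$, so it is a covariance, as in the proof of Lemma \ref{lem:will}. Since $X+Y\le2+L+G^2/2$,
\[
\Phi_\tau(X)+\Phi_\tau(Y)\le2\Sigma_\tau+S_\tau^\sharp(L+G^2/2)S_\tau .
\]
As $\nn(\Phi_\tau(Y))\ge0$, we obtain
\[
\nn(\Sigma_{(k+1)\tau})\le2\nn(\Sigma_\tau)+q^2\big(\nn(\Sigma_{k\tau})+c^2/2\big).
\]
So $\nn(\Sigma_{k\tau})$ is bounded, and the norm limit $\Sigma=\lim_k\Sigma_{k\tau}$ is a covariance with $\nn(\Sigma)<\infty$. It is the unique fixed point of $\Phi_\tau$, and hence is fixed by all the commuting maps $\Phi_t$. For the same reason, the maps $m\mapsto b_t+S_t^\sharp m$ have a common fixed point. The corresponding Gaussian state is normal and invariant.

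Conversely, suppose that all Gaussian semigroups with drift $S$ satisfy \eqref{H}, and let $\TT$ be one of them. For $y\in\KK$ let $\gamma_t$ be the Gaussian measure with $\hat\gamma_t(z)=\exp(-\frac12\int_0^t(y,S_sz)^2ds)$. The maps $\rho\mapsto\gamma_t*\TT_{t*}\rho$ form a semigroup by \eqref{eq:pre}, and it is strongly continuous because $\gamma_t\to\delta_0$ as $t\downarrow0$. Its dual is a Gaussian semigroup with drift $S$, for which $E_t$ is increased by $\int_0^t\|S_s^\sharp y\|^2ds$. By Theorem \ref{thm:main}, every orbit of $S^\sharp$ is square integrable. Datko's theorem \cite{Da} says that such a semigroup is exponentially stable.
\end{proof}

\section{Long-time behavior and ergodic means}\label{sec:long}

Assume \eqref{H} and put $\mathcal E_*\rho=\tr_{\Gamma(\KK_-)}(\rho)\otimes\rho_\infty$. For Gaussian semigroups on finitely many modes, the two convergence properties below always hold \cite{GP}. The first is environment-induced decoherence.

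\begin{theo}\label{thm:long}
Assume \eqref{H}.
\begin{enumerate}
\item $\|\wT_{t*}(\rho-\mathcal E_*\rho)\|_1\to0$ for all normal states $\rho$ if and only if $(S_t^-)^\sharp\to0$ strongly.
\item The means $T^{-1}\int_0^T\wT_{t*}\rho\,dt$ converge in trace norm for all normal states $\rho$ if and only if $(S_t^-)^\sharp\to0$ strongly and $h$ has pure point spectrum.
\end{enumerate}
\end{theo}
\begin{proof}
\textbf{Sufficiency.} We first show that the states $\alpha_y\rho_\infty$, $y\in\KK_-$, are total in $L^1(\Gamma(\KK_-))$. For finitely many modes this is an instance of Werner's quantum Wiener theorem \cite{We}. Let a bounded operator $x$ annihilate these states, and put $u(y)=\tr(\ve_yx)$. Then $u$ is bounded and continuous, and $C_{\mu_\infty}u=0$, where $C_\lambda u(y)=\int u(y+a)\lambda(da)$.

Factor $\mu_\infty=\gamma_n*\pi_n*\lambda_n$ as follows. The measure $\gamma_n$ is a translate of a Gaussian measure whose covariance consists of the first $n$ terms of the spectral decomposition of $R_\infty$. The measure $\pi_n$ is compound Poisson and contains the jumps of norm greater than $1/n$. The remainder $\lambda_n$ is centred, and its second moment tends to $0$.

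On bounded continuous functions, $C_{\pi_n}$ is the exponential of a bounded operator, so it is injective. The operator $C_{\gamma_n}$ is injective by Wiener's Tauberian theorem, applied on each translate of a finite-dimensional subspace. Hence $C_{\lambda_n}u=0$ for all $n$. Letting $n\to\infty$ gives $u=0$, and so $x=0$.

If $(S_t^-)^\sharp\to0$ strongly, then for every state $\omega$,
\[
\|\wT_{t*}(1-\mathcal E_*)(\omega\otimes\alpha_y\rho_\infty)\|_1=\|\alpha_{(S_t^-)^\sharp y}\rho_\infty-\rho_\infty\|_1\to0 .
\]
These product states are total, so the convergence in item 1 follows. If moreover $h$ has pure point spectrum, then $\Gamma(e^{ith})$ has an orthonormal eigenbasis. The means of $\Gamma(e^{-ith})\omega\Gamma(e^{ith})$ converge when $\omega$ is a matrix unit in this basis, and hence for all $\omega$. This gives the convergence in item 2.

\textbf{Necessity.} Let $\KK_c$ be the continuous spectral subspace of $h$. Take $y\in\KK_c\oplus\KK_-$ and put $y_t=(e^{ith}\oplus S_t^-)^\sharp y$. By Wiener's theorem on $\KK_c$ and weak convergence on $\KK_-$, we have $|(y_t,z)|\to0$ in Ces\`aro mean for every $z$. Let $\rho^0=\ve_0\otimes\rho_\infty$, so that $\wT_{t*}\alpha_y\rho^0=\alpha_{y_t}\rho^0$.

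Suppose that the means of $\alpha_{y_t}\rho^0$ converge in trace norm. Their characteristic functions show that the limit is $\rho^0$. Taking vacuum expectations,
\[
\frac1T\int_0^T\!\!\int e^{-\|a+y_t\|^2/4}\mu_\infty(da)\,dt\longrightarrow\int e^{-\|a\|^2/4}\mu_\infty(da)>0 .
\]
The integrand on the left differs from $e^{-\|a\|^2/4}e^{-\|y_t\|^2/4}$ by at most $1\wedge|(a,y_t)|$. By dominated convergence, $e^{-\|y_t\|^2/4}\to1$ in Ces\`aro mean. So $\inf_t\|y_t\|=0$, and $y_t\to0$ because the drift is bounded.

The convergence in item 1 makes this argument applicable to all $y\in\KK_-$. The convergence in item 2 makes it applicable to all $y\in\KK_c\oplus\KK_-$, which also forces $\KK_c=\{0\}$.
\end{proof}

The following examples show that the differences from the finite-mode statements are unavoidable.

\begin{exam}\label{ex:shift}
Let $S$ be a strongly continuous semigroup of complex linear contractions. Consider the isometries $v_tz=S_t^\sharp z\oplus(1-S_tS_t^\sharp)^{1/2}z$ and put $\TT_t(x)=\Gamma(v_t)^*(x\otimes1)\Gamma(v_t)$. Then $\TT_{t*}\ve_y=\ve_{S_t^\sharp y}$, so $\TT$ is a Gaussian semigroup with drift $S$ which fixes the vacuum.

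Take for $S$ the right or the left shift on $L^2(0,\infty)$. Both tend to zero weakly, so the vacuum is the only normal invariant state. The right shift is isometric and has no eigenvectors. Thus weak convergence of $S^-_t$ in Theorem \ref{thm:main} cannot be replaced by strong convergence. The left shift tends to zero strongly, but its adjoint does not, so both convergence properties in Theorem \ref{thm:long} fail. By Proposition \ref{prop:drift}, the left shift is also the drift of a Gaussian semigroup with no normal invariant state.
\end{exam}

\begin{exam}
We adapt Edelstein's isometry \cite{Ed}. On $\ell^2$ let $h=\operatorname{diag}(2\pi/j!)$ and $b_t=(1-e^{-2\pi it/j!})_{j\ge1}$. Then $\TT_t(W(z))=e^{i(b_t,z)}W(e^{ith}z)$ defines a Gaussian semigroup of automorphisms, with $E_t=\|b_t\|^2$ and $p_t=e^{-E_t/4}$. The squared modulus of each coordinate of $b_t$ has time average $2$. So $E_t$ is unbounded, and there is no normal invariant state. However, $E_{n!}\le\sum_{j>n}(2\pi n!/j!)^2\to0$. Hence conditions 2 and 3 of Theorem \ref{thm:main} cannot be weakened to $\liminf_tE_t<\infty$ or $\limsup_tp_t>0$.
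\end{exam}

\section{Finitely many quantum and classical degrees of freedom}\label{sec:hyb}

We end with the setting of \cite{BW}. Let $\Xi=\CC^d\oplus\RR^k$, and extend $\sigma$ and $J$ by zero on $\RR^k$. The algebra is $B(\Gamma(\CC^d))\overline\otimes L^\infty(\RR^k)$, with Weyl operators $W(z\oplus v)=W(z)\otimes e^{i(v,\cdot)}$. By \cite[Theorem 1]{BW}, its quasi-free semigroups are exactly those with
\[
S_t=e^{tZ},\qquad f_t(z)=\exp\Big(-\int_0^t\Psi(e^{sZ}z)\,ds\Big),\qquad\Psi=\Lambda_{\zeta,C,\nu},
\]
where $C+i(Z^\sharp J+JZ)\ge0$ on the complexification of $\Xi$.

Let $V_0\subseteq\Xi$ be spanned by the real and imaginary parts of the eigenvectors of the complexification of $Z$ with eigenvalues in $i\RR$. Let $V_-=\{z:e^{tZ}z\to0\}$, and let $V$ be the largest $Z$-invariant subspace of $\ker C\cap(\supp\nu)^\perp$. We use three published results.
\begin{itemize}
\item[(i)] The restriction of $f_t$ to $V_-$ converges to the Fourier transform of a probability measure if and only if the L\'evy measure of $\Psi|_{V_-}$ integrates $\log^+\|y\|$. The limit measure is operator self-decomposable \cite{SY}.
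\item[(ii)] An operator self-decomposable measure that is not carried by an affine hyperplane is absolutely continuous \cite{Ya}.
\item[(iii)] Let $\chi$ be continuous on $\Xi$, with $\chi(0)=1$ and $e^{i\sigma(z,w)}\chi(w-z)$ positive definite. Then $\chi(z\oplus v)=\int\hat\rho_x(z)e^{i(v,x)}\pi(dx)$ for a probability measure $\pi$ on $\RR^k$ and density operators $\rho_x$ \cite[Theorem 4]{DW}. This defines a normal state when $\pi$ is absolutely continuous.
\end{itemize}

\begin{theo}\label{thm:hybrid}
The semigroup has a normal invariant state if and only if all of the following hold:
\begin{enumerate}
\item $\sup_{t\ge0}\|e^{tZ}\|<\infty$;
\item $V=V_0$;
\item $\zeta\in\ran Z^\sharp$;
\item $\int_{\|y\|>1}\log\|y\|\,\nu(dy)<\infty$.
\end{enumerate}
If $k=0$, condition 2 may be replaced by $V_0\subseteq\ker C\cap(\supp\nu)^\perp$.
\end{theo}
\begin{proof}
We start with some observations. Condition 1 is equivalent to $\Xi=V_0\oplus V_-$. A vector $z$ belongs to $V$ if and only if $\Re\Psi(re^{tZ}z)=0$ for all $t\ge0$ and all $r$ in a neighborhood of $0$. The positivity condition shows that $Z^\sharp J+JZ$ vanishes on $\ker C$. Hence
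\begin{equation}\label{eq:symp}
\sigma(e^{tZ}w,e^{tZ}z)=\sigma(w,z),\qquad z\in V,\ w\in\Xi .
\end{equation}
Under condition 1, this gives $V\cap V_-\subseteq\ker J$. For $k=0$ we get $V\cap V_-=\{0\}$, which proves the last assertion. Under conditions 1 and 2, $\nu$ is carried by $V_0^\perp$, and the orthogonal projection onto $V_-$ is injective on that subspace. So condition 4 is then equivalent to the moment condition in (i).

\textbf{Necessity.} Let $\rho$ be a normal invariant state. As in \cite{FP,GP}, we use that $\hat\rho$ vanishes at infinity. This holds for tensor products of coherent states with $L^1$ functions, and hence in general. Since $|\hat\rho(e^{tZ}z)|\ge|\hat\rho(z)|\ge1/2$ for small $z$, condition 1 follows.

As in \eqref{eq:log}, $\int_0^t\Psi(e^{sZ}z)\,ds$ is bounded in $t$ for small $z$. For small $z\in V_0$, the function $s\mapsto\Re\Psi(e^{sZ}z)$ is thus nonnegative, almost periodic and integrable on $[0,\infty)$, so it is zero. Hence $V_0\subseteq V$. If $z\in V\cap V_-$, then $|\hat\rho(rz)|=|\hat\rho(re^{tZ}z)|\to1$ for every $r$, so $z=0$. This proves condition 2.

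For small $z\in\ker Z$ the integral equals $-it(\zeta,z)$. So $\zeta\perp\ker Z$, which is condition 3. Finally $f_t\to\hat\rho$ on $V_-$. The limit is continuous, so it is the Fourier transform of a probability measure, and (i) gives condition 4.

\textbf{Sufficiency.} Choose $m$ with $Z^\sharp m=-\zeta$, and let $f_t^0$ be the function obtained by replacing $\zeta$ with $0$. For $z=z_0+z_-\in V_0\oplus V_-$ we have
\[
f_t(z)=e^{i(m,z-e^{tZ}z)}f_t^0(z_-).
\]
By (i), $f_t^0\to\hat\lambda$ on $V_-$, with $\lambda$ operator self-decomposable. If $|\hat\lambda(rz)|=1$ for all $r$, then $z\in V\cap V_-=\{0\}$. So $\lambda$ is absolutely continuous by (ii).

On $V_0$ choose an inner product $q$ invariant under $e^{tZ}$, and multiply it by a large constant so that $q+i\sigma$ is a positive definite kernel. Put
\[
\chi(z)=e^{i(m,z)-q(z_0,z_0)/2}\,\hat\lambda(z_-).
\]
Then $f_t(z)\chi(e^{tZ}z)=\chi(z)$. On $V_-$ the kernel $e^{i\sigma(z,w)}\hat\lambda(w-z)$ is the limit of the kernels \eqref{eq:K} for $f^0_t$, so it is positive definite. On $V_0$ the kernel $e^{i\sigma(z,w)-q(w-z,w-z)/2}$ is positive definite by the choice of $q$. By \eqref{eq:symp}, $V_0$ and $V_-$ are symplectically orthogonal, so $\chi$ satisfies the hypothesis of (iii). It is also the Fourier transform of an absolutely continuous probability measure on $\Xi$, whose marginal on $\RR^k$ is $\pi$. Therefore $\pi$ is absolutely continuous, and $\chi$ defines a normal invariant state.
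\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BW} A. Barchielli and R. F. Werner, Hybrid quantum-classical systems: quasi-free Markovian dynamics, \emph{Int. J. Quantum Inf.} 22 (2024); arXiv:2307.02611.
\bibitem{Be} L. Bertini, Intertwining between bosonic and classical Ornstein--Uhlenbeck semigroups, arXiv:2612.31301.
\bibitem{BJS} B. V. R. Bhat, T. C. John and R. Srinivasan, Infinite mode quantum Gaussian states, \emph{Rev. Math. Phys.} 31 (2019), 1950030.
\bibitem{BHLO} Ph. Blanchard, M. Hellmich, P. {\L}ugiewicz and R. Olkiewicz, Continuity and generators of dynamical semigroups for infinite Bose systems, \emph{J. Funct. Anal.} 256 (2009), 1453--1475.
\bibitem{CM} A. Chojnowska-Michalik, On processes of Ornstein--Uhlenbeck type in Hilbert space, \emph{Stochastics} 21 (1987), 251--286.
\bibitem{DW} L. Dammeier and R. F. Werner, Quantum-classical hybrid systems and their quasifree transformations, \emph{Quantum} 7 (2023), 1068.
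\bibitem{Da} R. Datko, Extending a theorem of A. M. Liapunov to Hilbert space, \emph{J. Math. Anal. Appl.} 32 (1970), 610--616.
\bibitem{DVV} B. Demoen, P. Vanheuverzwijn and A. Verbeure, Completely positive quasi-free maps of the CCR-algebra, \emph{Rep. Math. Phys.} 15 (1979), 27--39.
\bibitem{Ed} M. Edelstein, On non-expansive mappings of Banach spaces, \emph{Proc. Cambridge Philos. Soc.} 60 (1964), 439--447.
\bibitem{Es} C.-G. Esseen, On the concentration function of a sum of independent random variables, \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 290--308.
\bibitem{FG} F. Fagnola and F. Girotti, Irreducibility and regularisation properties of Gaussian quantum Markov semigroups, arXiv:2609.01547.
\bibitem{FP} F. Fagnola and D. Poletti, A note on invariant states of Gaussian quantum Markov semigroups, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} (2024).
\bibitem{FR} F. Fagnola and R. Rebolledo, On the existence of stationary states for quantum dynamical semigroups, \emph{J. Math. Phys.} 42 (2001), 1296--1308.
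\bibitem{Fo} S. R. Foguel, Powers of a contraction in Hilbert space, \emph{Pacific J. Math.} 13 (1963), 551--562.
\bibitem{GP} F. Girotti and D. Poletti, Gaussian quantum Markov semigroups on finitely many modes admitting a normal invariant state, \emph{J. Math. Anal. Appl.} 556 (2026), 130150; arXiv:2412.10020.
\bibitem{Li} Z. Li, Second quantization and compactness of induced Gaussian quantum Markov semigroups, arXiv:2610.13358.
\bibitem{LWW} Z. Liu, J. Wan and J. Wu, Entropy contraction and hypercontractivity for Gaussian quantum Markov semigroups, arXiv:2610.06201.
\bibitem{Pa} K. R. Parthasarathy, \emph{Probability Measures on Metric Spaces}, Academic Press, 1967.
\bibitem{PS} K. R. Parthasarathy and K. Schmidt, \emph{Positive Definite Kernels, Continuous Tensor Products, and Central Limit Theorems of Probability Theory}, Lecture Notes in Math. 272, Springer, 1972.
\bibitem{SY} K. Sato and M. Yamazato, Operator-selfdecomposable distributions as limit distributions of processes of Ornstein--Uhlenbeck type, \emph{Stochastic Process. Appl.} 17 (1984), 73--100.
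\bibitem{SS} B. Schmuland and W. Sun, On the equation $\mu_{t+s}=\mu_s*T_s\mu_t$, \emph{Statist. Probab. Lett.} 52 (2001), 183--188.
\bibitem{Sh} D. Shale, Linear symmetries of free boson fields, \emph{Trans. Amer. Math. Soc.} 103 (1962), 149--167.
\bibitem{SF} B. Sz.-Nagy and C. Foia\c s, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.
\bibitem{We} R. Werner, Quantum harmonic analysis on phase space, \emph{J. Math. Phys.} 25 (1984), 1404--1411.
\bibitem{Ya} M. Yamazato, Absolute continuity of operator-self-decomposable distributions on $\RR^d$, \emph{J. Multivariate Anal.} 13 (1983), 550--560.
\end{thebibliography}
\end{document}
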